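\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{lct}{Local converse theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\Wh}{\mathcal W}
\newcommand{\Ss}{\mathcal S}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\tp}{{}^{t}}

\title[The local converse theorem with twists of a single depth]{On the Local Converse Theorem with Twists of a Single Depth for Supercuspidal Representations of $\GL(n,F)$}
\author{Claude}
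\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a supercuspidal representation of $\GL(n,F)$ whose depth $d>0$ has denominator $n/k$, and let $q$ be the order of the residue field. For $k\ge2$, we show that $\pi$ is determined by its central character, its standard gamma factor, and its twists by supercuspidals of depth exactly $d$ and rank at most $n/2$. There are precisely four exceptional pairs $(q,k)$. This extends a theorem of Luo and Stevens on middle supercuspidals to arbitrary types and depths. For $q\ne2,4$, we also find the least sufficient bound on the depth of the twists. It is $d$ if $k\ge2$, and the penultimate continued fraction convergent of $d$ if $k=1$. For these $q$, this decides a conjecture of Luo and Stevens in every rank and positive depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has $q$ elements. The Rankin--Selberg integrals of \cite{JPSS} attach a \emph{twisted gamma factor} $\gamma(s,\pi\times\tau,\psi)$ to irreducible generic representations $\pi$ of $\GL(n,F)$ and $\tau$ of $\GL(r,F)$. We call $r$ the rank of $\tau$. The local converse problem asks which twists $\tau$ are needed to recover $\pi$. Jacquet conjectured the following answer, which was proved by Jacquet and Liu \cite{JL} and by Chai \cite{Chai}.

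\begin{lct}
Two irreducible supercuspidal representations of $\GL(n,F)$ are isomorphic if their gamma factors agree against all supercuspidal twists of rank at most $n/2$.
\end{lct}

The bound on the rank cannot be lowered in general \cite{Ad,ALST}, but far fewer twists suffice for some families. Tame characters are enough for simple supercuspidals \cite{AL,BHe,Xu}. Luo and Stevens \cite[Theorem 1.1]{LS} treat the minimax supercuspidals of $\GL(2N,F)$ of depth $\frac1N$, which they call \emph{middle}. Among supercuspidals with the same central character, these are determined by twisting with tame characters and simple supercuspidals of $\GL(N,F)$. Adrian, Horzepa and Luo \cite{AHL} extend this to minimax supercuspidals of $\GL(kN,F)$ of depth $\frac1N$, assuming that $F$ has characteristic zero, $p\nmid kN$ and $q>(k-1)^2$. They use tame characters, and minimax twists of depth $\frac1N$ and rank $iN$ for all proper divisors $i$ of $k$.

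In the last two results, the twists other than tame characters have the same depth as $\pi$. We show that this is a general phenomenon. For a supercuspidal representation of $\GL(n,F)$ of depth $d>0$, we always write
\[
d=\frac mN\ \text{ in lowest terms},\qquad n=kN.
\]
Put $\mathcal E=\{(2,2),(2,3),(2,5),(3,3)\}$, and fix a uniformizer $\varpi$ of $F$.

\begin{thm}\label{Main}
Let $\pi$ be an irreducible supercuspidal representation of $\GL(n,F)$ of depth $d>0$, with $k\ge2$ and $(q,k)\notin\mathcal E$. Let $\pi'$ be an irreducible generic representation of $\GL(n,F)$ with the same central character. Suppose that
\begin{equation}\label{Equal}
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)
\end{equation}
for the trivial character $\tau$ of $F^\times$, and for every supercuspidal $\tau$ of depth exactly $d$ and rank at most $n/2$. Then $\pi\cong\pi'$.

If $q\ge7$, the central characters need only agree at $\varpi$, and no condition on them is needed when $m=1$. If $(q,k)\in\mathcal E$, the conclusion fails for $d=\frac53$, even if all tame characters are added to the twists.
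\end{thm}

No assumption is made on the type of $\pi$, on $p$, or on the characteristic of $F$. For minimax representations \cite{ALSX}, twists of rank $O(N\log k)$ are enough.

\begin{thm}\label{Minimax}
Let $\pi$ be a minimax supercuspidal representation of $\GL(n,F)$ of depth $d$, with $k\ge2$. If $q=k=2$, assume $m=1$. Let $1\le j<k$ satisfy $q^j>(k-1)^2$. Let $\pi'$ be a supercuspidal representation satisfying \eqref{Equal} for the trivial character, and for all minimax $\tau$ of depth $d$ and rank $iN$ with $i\mid j$. If $m>1$, assume that the central characters agree at $\varpi$. Then $\pi\cong\pi'$.
\end{thm}

The case $m=j=1$ contains the theorems of \cite{LS} and \cite{AHL}, and needs neither the central character, nor ramified tame characters, nor twists of rank above $N$.

Luo and Stevens conjecture that, once the central character is fixed, twists of depth at most $d$ suffice in the local converse theorem \cite[Conjecture 1.3]{LS}. They note that the bound $2d$ follows from \cite{DH}. To state the optimal bound, put $d^\flat=d$ if $k\ge2$. If $k=1$, let $d^-<d<d^+$ be the fractions nearest to $d$ with denominator less than $n$. Their denominators add up to $n$, and that of $d^-$ is the inverse of $m$ modulo $n$. Let $d^\flat$ be the one with the smaller denominator, taking $d^-$ when $n=2$. This is the penultimate convergent of the continued fraction of $d$.

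\begin{thm}\label{Optimal}
Suppose $q\ne2,4$. Let $n\ge2$, let $d>0$ have denominator dividing $n$, and let $\delta\ge0$. The following are equivalent.
\begin{enumerate}
\item Two supercuspidal representations of $\GL(n,F)$ of depth $d$ with the same central character are isomorphic whenever \eqref{Equal} holds for all supercuspidal $\tau$ of rank at most $n/2$ and depth at most $\delta$.
\item $\delta\ge d^\flat$.
\end{enumerate}
When $k\ge2$, \textup{(2)} implies \textup{(1)} for every $q$, provided $(q,k)\ne(2,3)$.
\end{thm}

\begin{corollary}
For $q\ne2,4$, the conjecture of Luo and Stevens holds for $(n,d)$ if and only if either $k\ge2$, or $k=1$ and the inverse of $m$ modulo $n$ lies in $[1,n/2]$.
\end{corollary}

The exclusions in Theorem \ref{Optimal} are necessary. Although $d^\flat\le d$ in both cases, the conjecture fails for $q\in\{2,4\}$ and $(n,d)=(7,\frac{11}7)$, and for $q=2$ and $(n,d)=(9,\frac53)$. We do not list all the depths that fail in the excluded cases.

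Our test vectors are Howe vectors \cite{Ba}, formed with the Moy--Prasad filtration in which a companion matrix has depth $-d$. They are close to the Whittaker functions of Pa\v sk\=unas and Stevens \cite{PS} and the special pairs of \cite{ALSX}. Translating them to suit the twist generalizes the use of the element $g_u$ in \cite{LS}, and is in the spirit of the orbit method of \cite{NV}. The use of Weil's bound for Theorem \ref{Minimax} follows the use of Katz's estimate in \cite{AHL}. The main new point is Proposition \ref{Wild}: the first difference between two supercuspidals is a polynomial of degree less than $n$, and each family of twists that fails to see it contributes a divisor of this polynomial.

Section \ref{Prelim} constructs the Whittaker functions and collects the background. In Section \ref{Distinguish}, we compare two supercuspidals by means of their gamma factors. Section \ref{Carayol} treats the case $k=1$, and Section \ref{Examples} constructs the examples showing sharpness. In Section \ref{Proofs}, we rule out non-supercuspidal $\pi'$ and prove the theorems.

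\section{Preliminaries and background}\label{Prelim}

\subsection{Notation}

Write $\mathcal O_F$, $\mathcal P_F$, $k_F$ and $\nu$ for the valuation ring, maximal ideal, residue field and normalized valuation of $F$. The additive character $\psi$ is trivial on $\mathcal P_F$ but not on $\mathcal O_F$. Let $U=U_n$ and $B^-=B_n^-$ be the upper unitriangular and lower triangular subgroups of $G_n=\GL(n,F)$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ on $U$. Let $M=M_n$ consist of the matrices with last row $\tp e_n$, and $M'=M_n'$ of those with first column $e_1$. For $r<n$, we embed $G_r$ in the upper left corner.

Supercuspidal representations are irreducible. We write $d(\pi)$, $\omega_\pi$ and $\Wh(\pi,\psi)$ for the depth, central character and Whittaker model of $\pi$, and $R$ for right translation.

We identify column vectors with polynomials of degree less than $n$ by $e_i=X^{i-1}$. For $P$ monic of degree $n$, the companion matrix $\beta_P$ is multiplication by $X$ modulo $P$. A matrix $b$ is \emph{Hessenberg} if it has ones on the subdiagonal and zeros below it. Then
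\[
C(b)=(e_1,be_1,\dots,b^{n-1}e_1)
\]
lies in $U$, and $C(b)^{-1}bC(b)$ is a companion matrix.

\subsection{Filtrations and classes}

Fix a rational number $\delta=m_\delta/N_\delta>0$ in lowest terms. For $t\in\mathbb R$, put
\[
\g^t=\g^t_\delta=\{x\in\Mat(n\times n,F):\nu(x_{ij})\ge t+(i-j)\delta\},
\]
and define $\g^{t+}$ by strict inequalities. Put $K^0=(\g^0)^\times$, and $K^t=K_\delta^t=1+\g^t$ for $t>0$; similarly for $K^{t+}$. The annihilator of $\g^t$ under $\psi(\tr xy)$ is $\g^{(-t)+}$. For $t>0$ we have $K^t=(U\cap K^t)(B^-\cap K^t)$. For $b\in\g^{-\delta}$ and $t>\delta/2$, the formula $\psi_b(1+x)=\psi(\tr bx)$ defines a character of $K^t$. A representation \emph{contains} $b$ if it contains the character $\psi_b$ of $K^\delta$. These definitions also make sense at other points of the standard apartment, with $z_i-z_j$ in place of $(i-j)\delta$.

The valuation $w(\sum a_iX^i)=\min(\nu(a_i)-i\delta)$ on $F[X]$ has graded ring $\RR=k_F[\varpi^{\pm1},X]$. We have $x\in\g^t$ if and only if $w(xv)\ge w(v)+t$ for all columns $v$. Write $\bar P\in\RR$ for the leading form of $P$. If $P$ is monic of degree $n$ and $w(P)=-n\delta$, we call $\bar P$ a \emph{$\delta$-class} of degree $n$. Put
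\[
Y=\varpi^{m_\delta}X^{N_\delta},\qquad [A]=\varpi^{-m_\delta\deg A}A(Y)\quad\text{for monic }A\in k_F[Y].
\]
Every class factors uniquely into \emph{prime classes}. These are $X$ and the $[\phi]$ with $\phi\ne Y$ monic irreducible. The class of $b\in\g^{-\delta}$ is the leading form of its characteristic polynomial. It depends only on $b+\g^{(-\delta)+}$.

\begin{lemma}\label{Class}
Let $\pi$ be an irreducible generic representation of $G_n$ with $d(\pi)\le\delta$.
\begin{enumerate}
\item The elements contained in $\pi$, at any point, have a common class $\Phi_\delta(\pi)$. It is $X^n$ if $d(\pi)<\delta$. It is a power of some $[\phi]$, with $\phi\ne Y$ irreducible, if $\pi$ is supercuspidal of depth $\delta$.
\item If $P$ is monic of degree $n$ and $\bar P=\Phi_\delta(\pi)$, there is a $(K^\delta,\psi_{\beta_P})$-eigenfunction $W\in\Wh(\pi,\psi)$ with $W(1)\ne0$.
\item If $\pi$ has supercuspidal support $\tau_1,\dots,\tau_l$, then $\Phi_\delta(\pi)=\prod\Phi_\delta(\tau_i)$.
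\item Every prime class is the class of a supercuspidal representation. The generic representations with prime class other than $X$ are the minimax supercuspidals of depth $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two characters contained in $\pi$ intertwine. Taking annihilators, the corresponding cosets contain conjugate elements, so their classes agree. If the class is not $X^n$, the coset contains no nilpotent element, and $\delta=d(\pi)$ by \cite{MP}. A supercuspidal of depth $\delta$ contains a simple stratum \cite{BK}, whose class has the stated form.

(2) The groups $B^-\cap K_{\delta'}^{\delta'+}$ decrease to $1$ as $\delta'\ge0$ grows, and they are constant on some interval to the right of each $\delta'$. So there is a least $\delta_0\ge0$ for which this group fixes some $W$ with $W(1)\ne0$.

Let $\delta'\ge\delta_0$ be positive, and use the filtration for $\delta'$. Since $\psi$ is trivial on $U\cap K^{\delta'+}$, averaging $W$ over $K^{\delta'+}$ preserves $W(1)$. Decomposing under $K^{\delta'}$, we may assume that $W$ is a $\psi_b$-eigenfunction. Then $\psi_b=\psi$ on $U\cap K^{\delta'}$, so $b$ can be chosen Hessenberg. Translating by $C(b)^{-1}\in U\cap K^0$, we may assume that $b$ is a companion matrix.

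It remains to show that $\delta_0\le d(\pi)$. Suppose $\delta_0>0$ and take $\delta'=\delta_0$. If $b$ had class $X^n$, then $W$ would be fixed by $B^-\cap K_{\delta_0}^{\delta_0}$. This group equals $B^-\cap K_{\delta''}^{\delta''+}$ for $\delta''$ slightly less than $\delta_0$, contradicting minimality. Hence $\delta_0=d(\pi)$.

(3) Recall that $d(\pi)=\max d(\tau_i)$ \cite{MP2}. Embed $\pi$ in $\tau_1\times\dots\times\tau_l$, suitably ordered, and let $f$ be a $\psi_b$-eigenvector. By the Iwasawa decomposition, we can translate $f$ by $K^0$ and a permutation matrix so that $f(1)\ne0$. This may move the point within the apartment. Now $\psi_b$ is trivial on the part of $K^\delta$ in the unipotent radical, so $b$ can be chosen block upper triangular. The vector $f(1)$ shows that $\tau_i$ contains the $i$th diagonal block of $b$.

(4) Unramified characters have class $X$. If $\bar P=[\phi]$, then $\beta_P$ is minimal and generates a field of degree $\deg P$, and conversely every such minimal element has prime class. The claims follow from (3) and the construction in \cite{BK}, which is recalled in Section \ref{Examples}.
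\end{proof}

\subsection{Explicit Whittaker functions}

Fix $0\le\varepsilon<\delta/2$, and put $K=K^{\delta-\varepsilon}$ and $H=K^{\varepsilon+}$. Let $\beta=\beta_P\in\g^{-\delta}$. Then $H$ normalizes the character $\psi_\beta$ of $K$, and $\psi_\beta=\psi$ on $U\cap K$. The restriction of $\psi_\beta$ to $M\cap K$ does not depend on $P$, and it is trivial on $B^-\cap M\cap K$. For $\pi$ supercuspidal, let $\Sigma(\pi)$ be the $(K,\psi_\beta)$-eigenspace in $\Wh(\pi,\psi)$.

\begin{lemma}\label{Support}
If $W\in\Sigma(\pi)$, $g\in M\cup M'$ and $W(g)\ne0$, then $g\in UH$.
\end{lemma}

\begin{proof}
The characters $\psi$ and $\psi_{g\beta g^{-1}}$ agree on $U\cap gKg^{-1}$. Taking annihilators gives $b\in\beta+\g^{(\varepsilon-\delta)+}$ such that $b'=gbg^{-1}$ is Hessenberg. Since $b^i-\beta^i\in\g^{(\varepsilon-i\delta)+}$ and $C(\beta)=1$, we have $C(b)\in H$. If $g\in M'$, then $gC(b)=C(b')\in U$.

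For $g\in M$, use the matrix $C'(b)$ whose $i$th row is $\tp e_nb^{n-i}$. In the same way, $C'(b')g=C'(b)\in C'(\beta)H$, and both $C'(b')$ and $C'(\beta)$ lie in $U$.
\end{proof}

\begin{lemma}\label{Unique}
Let $f$ be a function on $M$ that transforms by $\psi$ on the left under $U$, by $\psi$ on the right under $U\cap H$, and by some character on the right under $M\cap K$. Then $f$ is supported on $U(M\cap K)$. The same holds with $M'$ in place of $M$.
\end{lemma}

\begin{proof}
Suppose $f(h)\ne0$ with $h\in G_r$ and $r<n$. Translating on the right by the elements $1+y\,\tp e_{r+1}$ of $U\cap H$ gives $\psi(zy)=1$, where $z=\tp e_r(h-1)$. Hence $\nu(z_i)\ge\delta-\varepsilon+(r-i)\delta$. So $1+e_rz$ lies in $G_r\cap K$, and $h(1+e_rz)^{-1}\in M_r=U_rG_{r-1}$. The first claim follows by descending induction on $r$.

Let $w_n$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_n\tp g^{-1}w_n$ preserves $U$ and each $K^t$, inverts $\psi$, and exchanges $M$ and $M'$. This gives the second claim.
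\end{proof}

Let $\Ss$ be the space of functions on $M$, supported on $U(M\cap H)$, that transform by $\psi$ on the left under $U$ and by $\psi_\beta$ on the right under $M\cap K$. It depends on neither $\pi$ nor $P$. The \emph{standard function} $f^0\in\Ss$ is the one supported on $U(M\cap K)$ with $f^0(1)=1$.

\begin{proposition}\label{Model}
The space $\Ss$ is irreducible under $M\cap H$. If $\Sigma(\pi)\ne0$, then restriction to $M$ is an isomorphism $\Sigma(\pi)\to\Ss$. The analogous statements hold for $M'$.
\end{proposition}

\begin{proof}
The translates of $f^0$ span $\Ss$. By Lemma \ref{Unique}, $f^0$ spans the $(U\cap H,\psi)$-eigenspace of $\Ss$. Since $\Ss$ is semisimple, it is irreducible. Restriction to $M$ is injective on $\Wh(\pi,\psi)$ \cite[\S5]{BZ}, and it maps $\Sigma(\pi)$ into $\Ss$ by Lemma \ref{Support}.
\end{proof}

\subsection{Twisted local factors}

Let $\pi$ be a supercuspidal representation of $G_n$, let $r<n$, and put $\alpha=\left(\begin{smallmatrix}0&I_{n-r}\\I_r&0\end{smallmatrix}\right)$. For $W\in\Wh(\pi,\psi)$, define functions of $h\in G_r$ by
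\begin{align*}
Z_W(h)&=W(h),&
\widetilde Z_W(h)&=\int W\begin{pmatrix}0&1&0\\0&0&I_{n-r-1}\\h&0&x\end{pmatrix}dx,\\
Z'_W(h)&=\int W\begin{pmatrix}h&0&0\\x&I_{n-r-1}&0\\0&0&1\end{pmatrix}dx,&
\widetilde Z'_W(h)&=|\det h|^{n-r-1}W(\alpha h).
\end{align*}
They lie in $C_c^\infty(U_r\backslash G_r,\psi)$. Let $\tau$ be an irreducible generic representation of $G_r$. For $f$ in this space and $V\in\Wh(\tau^\vee,\psi^{-1})$, put
\[
\langle f,V\rangle=\int_{U_r\backslash G_r}f(h)V(h)|\det h|^{s-\frac{n-r}2}\,dh.
\]
After a change of variables, the two extreme cases of the functional equation \cite[Theorem 2.7]{JPSS} read
\begin{equation}\label{FE}
\langle\widetilde Z_W,V\rangle=\gamma\,\langle Z_W,V\rangle,\qquad
\langle\widetilde Z'_W,V\rangle=\gamma\,\langle Z'_W,V\rangle,
\end{equation}
where $\gamma=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau^\vee,\psi)$. We use four further facts.

\begin{itemize}
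\item[(F1)] If $\langle f,V\rangle=0$ for all $\tau$ and $V$, then $f=0$ \cite[Lemme 3.2]{JPSS0}. If $f$ is a $(K^\delta,\psi_b)$-eigenfunction, it suffices to test the $\tau$ containing $b$, since the other pairings vanish.
\item[(F2)] Gamma factors are multiplicative over supercuspidal supports \cite[Theorem 3.1]{JPSS}.
\item[(F3)] For supercuspidals $\rho,\tau$ of ranks $a,r$, with $\rho$ not an unramified twist of $\tau$, the factor $\gamma(s,\rho\times\tau^\vee,\psi)$ is a monomial in $q^{-s}$. Its degree is at most $ar\delta$, where $\delta=\max(d(\rho),d(\tau))$. Equality holds if $\delta>0$ and the $\delta$-classes of $\rho$ and $\tau$ are coprime \cite[Theorem 6.5]{BHK}. For every supercuspidal $\rho$, the factor $\gamma(s,\rho,\psi)$ has order $a\,d(\rho)$ at $q^{-s}=0$.
\item[(F4)] Let $\sigma$ be a representation of a Weil group with no vectors fixed by wild inertia. Let $\xi$ be a tame virtual representation of dimension zero and trivial determinant. Then $\epsilon(s,\sigma\otimes\xi,\psi)=1$ \cite[\S4]{DH}.
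\end{itemize}
We apply (F4) through the local Langlands correspondence, which preserves gamma factors of pairs and carries depth to slope.

\subsection{Polynomials over the residue field}

Let $D(j)$ be the degree of the least common multiple of the monic $A\in k_F[Y]$ with $A(0)\ne0$ and $\deg A\le j$. We have $D(1)=q-1$. For $j\ge2$, the powers $(Y-c)^j$ and an irreducible polynomial of degree $j$ give $D(j)\ge qj$. For $q=2$, we have $D(2)=4$, and $D(j)\ge2j+2$ when $j\ge3$. Hence, for $k\ge2$,
\begin{equation}\label{LCM}
D(\lfloor k/2\rfloor)\ge k\iff(q,k)\notin\mathcal E,\qquad
D(\lfloor k/2\rfloor)\ge k/2\iff(q,k)\ne(2,3).
\end{equation}

\begin{lemma}\label{Generate}
Let $\phi\in k_F[Y]$ be monic irreducible of degree $f$, let $k=af\ge2$, and let $\theta$ be a character of $(k_F[Y]/\phi^a)^\times$. Then $\theta=1$ in each of the following cases.
\begin{enumerate}
\item $\theta$ is trivial on $k_F^\times$ and on the monic polynomials prime to $\phi$ of degree at most $k/2$.
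\item There are $j\ge1$ and a root of unity $\zeta$ such that $\theta(A)=\zeta^{\deg A}$ for all monic irreducible $A\ne\phi$ of degree dividing $j$, and $q^j-f_j>(k-1)q^{j/2}$. Here $f_j=f$ if $f\mid j$, and $f_j=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\theta\ne1$. Then $L(T)=\sum_{A\text{ monic}}\theta(A)T^{\deg A}$ is a polynomial of degree at most $k-1$, whose inverse roots have absolute value at most $\sqrt q$ \cite[Chapters 4 and 9]{Ro}. In case (2), the sum of their $j$th powers is $-\zeta^j(q^j-f_j)$, which is too large.

In case (1), $\theta$ is even. So $L(T)=(1-T)\sum_{i=0}^{l}a_iT^i$ with $l\le k-2$, and the functional equation gives $|a_i|=q^{i-l/2}|a_{l-i}|$ \cite[Chapter 9]{Ro}. Put $j=\lfloor k/2\rfloor$, so that $l<2j$. By hypothesis,
\[
\sum a_iT^i\equiv\frac{1+T+\dots+T^{f-1}}{1-qT}\pmod{T^{j+1}}.
\]
Hence $a_{i+1}\ge qa_i>0$ for $i<j$. It follows that $j\le l$ and $a_j\ge q^{2j-l}a_{l-j}>q^{j-l/2}a_{l-j}$, a contradiction.
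\end{proof}

Call a polynomial \emph{$j$-smooth} if its irreducible factors have degree at most $j$.

\begin{lemma}\label{Smooth}
Let $q\ne2,4$, $j\ge1$ and $1\le h\le2j+1$. Then $k_F$ is additively generated by the elements $b$ for which some monic $A$ of degree $h$ has both $A$ and $A+b$ $j$-smooth.
\end{lemma}

\begin{proof}
The case $h\le j$ is clear. If $j<h\le2j$, choose $A$ with $Y^j\mid A$ and $(Y-1)^{h-j}\mid A+b$.

Let $h=2j+1$ with $j\ge2$, and let $b\ne0$. Consider the solutions of $A_2B_2-A_1B_1=b$ in monic polynomials with $\deg A_i=j+1$ and $\deg B_i=j$. By the Chinese remainder theorem, each of $(A_1,B_2)$ and $(A_2,B_1)$ identifies the solutions with the coprime pairs of these degrees. There are $q^{2j+1}(1-q^{-1})\ge\frac23q^{2j+1}$ such pairs. For each $i$, fewer than $\frac13q^{2j+1}$ solutions have $A_i$ irreducible. So some solution has $A_1$ and $A_2$ both reducible, and we take $A=A_1B_1$.

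Finally, let $j=1$ and $h=3$. Put
\[
A=(Y+x)(Y+y)(Y-x-y)=Y^3-(x^2+xy+y^2)Y-xy(x+y).
\]
For $p$ odd, $A+2xy(x+y)=-A(-Y)$ splits. For $p=2$, $A+xy(x+y)$ splits. As $q>2$, this gives an admissible $b\ne0$, and scaling gives all its multiples by cubes. The cubes span a subfield with at least $(q+2)/3$ elements, which is $k_F$ because $q\ne4$.
\end{proof}

\section{Distinguishing supercuspidal representations}\label{Distinguish}

Let $\pi_1,\pi_2$ be supercuspidal representations of $G_n$ of depth at most $\delta$. For $\tau$ irreducible generic of rank less than $n$, put
\[
c(\tau)=\frac{\gamma(s,\pi_2\times\tau^\vee,\psi)}{\gamma(s,\pi_1\times\tau^\vee,\psi)}.
\]
All our families of twists are stable under contragredients. Call a $\delta$-class of degree less than $n$ \emph{good} if $c(\tau)=1$ for every irreducible generic $\tau$ of that class.

\subsection{The first difference}

Take $\varepsilon=0$, and define $\Sigma(\pi_i)$ using a companion matrix $\beta_i$ of class $\Phi_\delta(\pi_i)$. By Lemma \ref{Class} and Proposition \ref{Model}, each $v\in\Ss$ extends uniquely to $W_v^i\in\Sigma(\pi_i)$. So $K^{0+}$ acts on $\Ss$ by two representations $\eta_1$ and $\eta_2$. They agree on $M\cap K^{0+}$ and are trivial on $K^{\delta+}$.

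Suppose $\eta_1\ne\eta_2$, and let $t\in(0,\delta]$ be maximal such that they differ on $K^t$. For $g\in K^t$ and $p\in M\cap K^{0+}$, we have $gpg^{-1}\in pK^{t+}$. Hence $\eta_1(g)^{-1}\eta_2(g)$ commutes with $M\cap K^{0+}$. By Schur's lemma,
\begin{equation}\label{Chi}
\eta_2(g)=\chi(g)\eta_1(g)\qquad(g\in K^t),
\end{equation}
for a non-trivial character $\chi$ of $K^t/K^{t+}$ that is trivial on $M\cap K^t$. We can therefore write
\[
\chi(g)=\psi\bigl(\tp e_n(g-1)\Delta\bigr),\qquad w(\Delta)=-t-(n-1)\delta,
\]
for a column $\Delta$. Its leading form $\bar\Delta$ is non-zero of degree at most $n-1$. If $\omega_{\pi_1}=\omega_{\pi_2}$, then $\chi$ is trivial on scalars, and $\deg\bar\Delta\le n-2$.

\begin{proposition}\label{Wild}
Every good class divides $\bar\Delta$. Consequently, $\eta_1=\eta_2$ if the least common multiple of the good classes has degree at least $n$, or has degree at least $n-1$ and $\omega_{\pi_1}=\omega_{\pi_2}$.
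\end{proposition}

\begin{proof}
Let $Q$ be monic of degree $r$ with $\bar Q$ a good class. Let $u\in U\cap K^0$ be the matrix whose inverse has columns
\[
1,\ X,\ \dots,\ X^{r-1},\ Q,\ XQ,\ \dots,\ X^{n-r-1}Q.
\]
Then $b_i=u\beta_iu^{-1}$ has upper left block $\beta_Q$, and its entries in rows $1,\dots,r$ and columns $r+1,\dots,n-1$ vanish. The first $r$ coordinates of $u\Delta$ form the remainder of $\Delta$ modulo $Q$.

For $v\in\Ss$, put $F_v^i=\widetilde Z'_{R(u)W_v^i}$. This is a $(G_r\cap K^\delta,\psi_{\beta_Q})$-eigenfunction. The function $Z'_{R(u)W_v^i}$ depends only on the restriction to $M$, so it is independent of $i$. Since $\bar Q$ is good, \eqref{FE} and (F1) give
\begin{equation}\label{Same}
F_v^1=F_v^2\qquad(v\in\Ss).
\end{equation}

Take $v=f^0$. On $M$, the function $R(u)W_v^1$ is supported on $U(M\cap K^\delta)$, and it equals $\psi(u)\psi_{b_1}$ on $M\cap K^\delta$. By the vanishing block of $b_1$, the integrand defining $Z'_{R(u)W_v^1}(1)$ is constant on its support. So this value is non-zero, and $F_v^1\ne0$ by \eqref{FE} and (F1).

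Now let $g=1+e_nz\in K^t$, where the row $z$ is supported in the first $r$ coordinates. For $h\in G_r$, the element $(\alpha h)g(\alpha h)^{-1}$ lies in $U$, and $\psi$ takes the value $\psi(zh^{-1}e_1)$ on it. Thus
\begin{equation}\label{Multiply}
\widetilde Z'_{R(g)W}(h)=\psi(zh^{-1}e_1)\widetilde Z'_W(h)
\end{equation}
for every Whittaker function $W$. Put $g'=u^{-1}gu\in K^t$. By \eqref{Same} and \eqref{Multiply},
\[
F^1_{\eta_1(g')v}=F^2_{\eta_2(g')v}=\chi(g')F^2_{\eta_1(g')v}=\chi(g')F^1_{\eta_1(g')v},
\]
and this function is non-zero. Hence $1=\chi(g')=\psi(zu\Delta)$ for all such $z$. This says that the remainder of $\Delta$ modulo $Q$ has valuation greater than $w(\Delta)$. Therefore $\bar Q\mid\bar\Delta$.
\end{proof}

\subsection{Twisting by supercuspidal representations}

In the next proposition $\varepsilon$ is arbitrary. We assume that $\Sigma(\pi_1)$ and $\Sigma(\pi_2)$ are non-zero for the same $\beta$, and we write $W_i\in\Sigma(\pi_i)$ for the extension of $f^0$.

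\begin{proposition}\label{Test}
Let $\tau$ be supercuspidal of rank $r<n$, and let $\delta'\ge d(\tau)$ be a positive rational number. There is a monic $Q$ of degree $r$, with $\delta'$-class $\Phi_{\delta'}(\tau)$, that has the following property. If $Q(\beta)$ is invertible and
\[
W_2(gQ(\beta)^{-1})=\kappa\,W_1(gQ(\beta)^{-1})\quad\text{for all }g\in M',
\]
for a constant $\kappa$, then $c(\tau)=\kappa$.
\end{proposition}

\begin{proof}
Choose $y_0\in F^r$ such that $Q_0=X^r-y_0$ has class $\Phi_{\delta'}(\tau)$. Apply Lemma \ref{Class} and Proposition \ref{Model} to $\tau^\vee$ and $\psi^{-1}$. This gives a $(K_{\delta'}^{\delta'},\psi_{\beta_{Q_0}}^{-1})$-eigenfunction $V\in\Wh(\tau^\vee,\psi^{-1})$ whose restriction to $B_r^-\cap M_r$ is the characteristic function of an open subgroup.

For $y\in F^r$, put $u_y=1+y\,\tp e_{r+1}$. The pairing $\langle Z_{R(u_y)W_i},V\rangle$ is independent of $i$. Up to a positive constant, it equals
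\[
I(y)=\int_{B_r^-\cap K}\psi(\tp e_rhy)V(h)\,dh=\psi(y_r)\int_{\LL}\psi(zy)\varphi(z)\,dz.
\]
Here $\LL$ is the lattice of rows $z$ with $1+e_rz\in G_r\cap K$, and
\[
\varphi(z)=\int_{B_r^-\cap M_r\cap K}V\bigl(p(1+e_rz)\bigr)\,dp.
\]
We have $\varphi(0)>0$. Let $\LL'$ be the corresponding lattice for $K_{\delta'}^{\delta'}$. On $\LL\cap\LL'$ we have $\varphi(z)=\psi(-zy_0)\varphi(0)$. So the average of $\psi(-y_r)I(y)$ over $y_0+\LL'^{\perp}$ is $\operatorname{vol}(\LL\cap\LL')\varphi(0)\ne0$. Choose $y$ in this coset with $I(y)\ne0$. Then $Q=X^r-y$ has the same $\delta'$-class as $Q_0$.

We have $u_yQ(\beta)e_1=u_y(e_{r+1}-y)=e_{r+1}$, and each matrix in the integral defining $\widetilde Z$ sends $e_{r+1}$ to $e_1$. Thus $\widetilde Z_{R(u_y)W_i}$ involves only the values of $W_i$ on $M'Q(\beta)^{-1}$. The first equation in \eqref{FE} now gives $c(\tau)=\kappa$.
\end{proof}

Return to $\varepsilon=0$, and suppose $\eta_1=\eta_2$. Comparing the restrictions to $K^\delta$ shows that $\pi_1$ and $\pi_2$ have the same class $\Phi$. So we may take $\beta_1=\beta_2=\beta$. Let $\Gamma$ be the group of homogeneous units of $\RR/(\Phi)$. Taking leading forms maps $F^\times$ to $\Gamma$.

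\begin{proposition}\label{Tame}
Suppose $\eta_1=\eta_2$. There is a character $\theta$ of $\Gamma$, equal to $\omega_{\pi_2}/\omega_{\pi_1}$ on $F^\times$, such that for $\tau$ supercuspidal of rank less than $n$:
\begin{enumerate}
\item if $d(\tau)\le\delta$ and $\Phi_\delta(\tau)$ is prime to $\Phi$, then $c(\tau)=\theta(\Phi_\delta(\tau))^{-1}$;
\item if $d(\tau)>\delta$, then $c(\tau)\in\theta(F^\times)$.
\end{enumerate}
If $\theta=1$, and $c(\tau)=1$ for the supercuspidal $\tau$ of rank at most $n/2$ not covered by \textup{(1)} or \textup{(2)}, then $\pi_1\cong\pi_2$.
\end{proposition}

\begin{proof}
Let $Q\in F[X]$ have $\bar Q$ prime to $\Phi$. Lifting an inverse of $\bar Q$ modulo $\Phi$ shows that $Q(\beta)$ is invertible and $Q(\beta)^{\pm1}\in\g^{\pm w(Q)}$. It also shows that $Q(\beta)K^{0+}$ depends only on the image of $\bar Q$ in $\Gamma$. So $Q(\beta)$ normalizes the filtration and preserves both spaces $\Sigma(\pi_i)$. Its two actions on $\Ss$ induce the same automorphism of $\eta_1(K^{0+})$. By Schur's lemma, the second is a scalar $\theta(\bar Q)$ times the first, and $\theta$ is a character of $\Gamma$.

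By Lemma \ref{Support}, $W_v^1=W_v^2$ on $M'$ for all $v\in\Ss$. Hence
\[
W_2(gQ(\beta)^{-1})=\theta(\bar Q)^{-1}W_1(gQ(\beta)^{-1})\qquad(g\in M').
\]
For (1), apply Proposition \ref{Test} with $\delta'=\delta$. For (2), apply it with $\delta'=d(\tau)$. Then all roots of $Q$ have valuation $-\delta'<-\delta$, so the leading form of $Q$ for $\delta$ is that of $Q(0)$. The last assertion follows from the local converse theorem.
\end{proof}

\section{Supercuspidal representations of depth $\frac mn$}\label{Carayol}

The purpose of this section is to prove the following.

\begin{proposition}\label{KOne}
Let $q\ne2,4$. Let $\pi_1,\pi_2$ be supercuspidal of depth $d$, with $k=1$ and the same central character. If $c(\tau)=1$ for all supercuspidal $\tau$ of rank at most $n/2$ and depth at most $d^\flat$, then $\pi_1\cong\pi_2$.
\end{proposition}

Put $\delta=d^\flat$, let $u\le n/2$ be its denominator, and put $j=\lfloor n/2u\rfloor\ge1$. Then $(j+1)u>n/2$ and $|d-\delta|=1/nu$.

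\subsection{The case $d^\flat>d$}

Apply Section \ref{Distinguish} at $\delta$, where both representations have class $X^n$. By Lemma \ref{Class} and (F2), all classes of degree at most $n/2$ are good. Since $D(j)\ge2j\ge j+1$, their least common multiple has degree $\lfloor n/2\rfloor+uD(j)\ge n$. Hence $\eta_1=\eta_2$.

The group $\Gamma$ is generated by $F^\times$ and by $1+Yk_F[Y]$ modulo $Y^{\lceil n/u\rceil}$. By Proposition \ref{Tame} and Lemma \ref{Class}(4), $\theta$ is trivial on $F^\times$ and on the $j$-smooth polynomials with non-zero constant term.

Suppose $\theta\ne1$, and let $h\ge1$ be maximal with $\theta$ non-trivial on $1+Y^hk_F[Y]$. Then $h<n/u<2j+2$. For $A$ and $b$ as in Lemma \ref{Smooth}, the polynomials $Y^hA(1/Y)$ and $Y^hA(1/Y)+bY^h$ are $j$-smooth with constant term $1$. So $\theta(1+bY^h)=1$ for a generating set of $b$, a contradiction. Hence $\theta=1$, and $\pi_1\cong\pi_2$.

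\subsection{The case $d^\flat<d$}

Here we apply Section \ref{Distinguish} at $d$. A supercuspidal of rank less than $n$ and depth less than $d$ has depth at most $\delta$. So the $d$-classes $X^i$ with $i\le n/2$ are good. It is enough to prove that $\eta_1=\eta_2$. Indeed, $\Gamma$ is generated by $F^\times$ and $X$, so Proposition \ref{Tame} then gives $\theta=1$ and $\pi_1\cong\pi_2$.

Suppose $\eta_1\ne\eta_2$, and let $t$, $\chi$, $\Delta$ be as in \eqref{Chi}. Since $d$ has denominator $n$, the form $\bar\Delta$ is a monomial. By Proposition \ref{Wild}, its degree is $r-1$ with $n/2<r<n$. If $t=d$, then $\bar\Delta$ would be constant. Hence $t<d$, which forces $m>1$ and $\delta>0$. It also shows that $\pi_1$ and $\pi_2$ have the same class. So we may take $\beta_1=\beta_2=\beta$, with $\beta^n=c_0\in F$.

\smallskip
\emph{An operator on functions on $G_r$.} We have $\beta^{-r}=\alpha\diag(c_0^{-1}I_r,I_{n-r})$. For $v\in\Ss$ and $h\in G_r$, put
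\[
F_v^i(h)=|\det h|^{n-r-1}W_v^i(\beta^{-r}h).
\]
Up to a constant, this is a central translate of $\widetilde Z'_{W_v^i}$. So \eqref{FE} gives
\begin{equation}\label{Spectral}
\langle F_v^2,V\rangle=c(\tau)\langle F_v^1,V\rangle.
\end{equation}
By (F1), the operator $\CC:F_v^1\mapsto F_v^2$ is well defined on $\mathcal F=\{F_v^1:v\in\Ss\}$. It commutes with right translation by $G_r\cap K_d^{0+}$. This group contains $G_r\cap K_\delta^{0+}$, because no fraction in $(\delta,d]$ has denominator less than $n$.

For a row $x\in F^r$, put $g_x=1+c_0^{-1}e_nx\in G_n$, and let $T_x$ be multiplication by $\psi(xh^{-1}e_1)$. We have $g_x\in K_d^t$ exactly when $\nu(x_l)+ld\ge t$ for all $l$. In that case \eqref{Chi} and \eqref{Multiply} show that $T_x$ preserves $\mathcal F$ and
\begin{equation}\label{Commute}
\CC T_x=\chi(g_x)^{-1}T_x\CC.
\end{equation}
Call $x=(0,\dots,0,x_r)$ \emph{critical} if $\nu(x_r)+rd=t$. Then $\chi(g_x)\ne1$ for some critical $x$. For critical $x$, the number
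\[
t'=\nu(x_r)+r\delta=t-r/nu
\]
lies in $\frac1u\mathbb Z$ and exceeds $-\frac1u$. Hence $t'\ge0$.

\smallskip
\emph{Test functions.} Put $L=G_r\cap K_\delta^\delta$, and let $Q$ be monic of degree $r$ with $\beta_Q\in\g_\delta^{-\delta}$. Let $f_Q$ be the function supported on $U_rL$ with $f_Q(u'l)=\psi(u')\psi_{\beta_Q}(l)$.

We claim that $f_Q\in\mathcal F$. Let $W\in\Sigma(\pi_1)$ restrict to the standard function on $M'$. Then $R(\beta^r)W\in\Sigma(\pi_1)$ gives the element $h\mapsto W(\diag(I_{n-r},h))$ of $\mathcal F$. It is supported on $U_r(B_r^-\cap K_d^d)$, and equals $1$ on $B_r^-\cap K_d^d$. The latter group lies in $K_\delta^{\delta+}$, so $f_Q$ is a linear combination of translates of this element by $B_r^-\cap L$. This proves the claim.

Let $\LL=\{x:\nu(x_l)+l\delta>0\text{ for all }l\}$. Expanding $l^{-1}e_1$ for $l\in L$ gives
\begin{align}
T_xf_Q&=\psi(x_1)f_Q&&\text{if }x\in\LL,\label{Fix}\\
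T_xf_Q&=f_{Q+x_r}&&\text{if }x=(0,\dots,0,x_r)\text{ and }\nu(x_r)\ge-r\delta.\label{Shift}
\end{align}
In the rest of the proof, classes and the variable $Y$ refer to $\delta$.

\smallskip
\emph{Suppose $t'>0$.} Choose $c\in k_F\setminus\{0,1\}$, and choose $j_1,j_2\le j$ with $j_1+j_2=\min(\lfloor r/u\rfloor,2j)$. Take $Q$ of class $X^{r_0}[(Y-1)^{j_1}(Y-c)^{j_2}]$. Then either $r_0<u$ or $r_0\le r-(j+1)u$, so $r_0\le n/2$. By Lemma \ref{Class}, a generic $\tau$ of this class has supercuspidal support of ranks at most $n/2$ and depths at most $\delta$. So $c(\tau)=1$, and \eqref{Spectral} and (F1) give $\CC f_Q=f_Q$. Critical rows lie in $\LL$. Now \eqref{Commute} and \eqref{Fix} give $\chi(g_x)=1$ for all of them, a contradiction.

\smallskip
\emph{Suppose $t'=0$.} Then $r=ur'$ with $r'\le2j+1$, and $t=r/nu<1/u$. For $x\in\LL$ we have $\nu(x_l)+ld>1/u$, so $g_x\in K_d^{t+}$ and $T_x$ commutes with $\CC$. Thus $\CC f_Q$ satisfies \eqref{Fix}. On its support, therefore, $h^{-1}e_1\in Le_1$, that is, $h\in M_r'L$.

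Like $f_Q$, the function $\CC f_Q$ is a right eigenfunction for $(L,\psi_{\beta_Q})$ and $(U_r\cap K_\delta^{0+},\psi)$. Lemma \ref{Unique} for $M_r'$ gives $\CC f_Q=c_Qf_Q$ for a scalar $c_Q$. By Lemma \ref{Class}(2), $f_Q$ pairs non-trivially with every generic $\tau$ of class $\bar Q$. So $c(\tau)=c_Q$ for all such $\tau$.

Suppose $\bar Q=[A]$ with $A$ $j$-smooth. By Lemma \ref{Class}(3) and (4), one such $\tau$ has supercuspidal support with prime classes, hence with ranks at most $ju\le n/2$. Therefore $c_Q=1$.

For critical $x$, the class of $Q+x_r$ is $[A+b]$, where $b$ is the residue of $\varpi^{r\delta}x_r$. Moreover, $\chi(g_x)$ is a non-trivial additive character of $b$. By \eqref{Commute} and \eqref{Shift}, it equals $1$ whenever $A$ and $A+b$ are both $j$-smooth. This contradicts Lemma \ref{Smooth}, and completes the proof of Proposition \ref{KOne}.\qed

\section{Representations with equal twisted gamma factors}\label{Examples}

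\subsection{Twisting a minimax type}

Let $\bar P$ be a prime $d$-class of degree $n\ge2$. Then $\beta=\beta_P$ is minimal, $E=F[\beta]$ is a field, and $E^\times$ normalizes the filtration for $d$. Let $U_E^i$ denote the usual unit groups of $E$. For $0\le\varepsilon<d/2$, the character $\psi_\beta$ of $K$ is intertwined exactly by $J=E^\times H$ \cite[(1.5.8)]{BK}. So every irreducible representation of $J$ containing $\psi_\beta$ compactly induces to a supercuspidal representation of depth $d$.

\begin{lemma}\label{Twist}
Let $\lambda\ne1$ be a character of $E^\times$ that is trivial on $F^\times$ and on $E^\times\cap H$. There are supercuspidals $\pi_1\not\cong\pi_2$ of depth $d$, with the same central character, with the following property. For $\tau$ and $\delta'$ as in Proposition \ref{Test}, we have $c(\tau)=\lambda(Q(\beta))^{-1}$ for some $Q$ of class $\Phi_{\delta'}(\tau)$.
\end{lemma}

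\begin{proof}
Extend $\lambda$ to $J$, trivially on $H$. Looking at first columns shows that $M'\cap J\subset H$, and in particular $U\cap J\subset H$. Let $\Lambda$ be an irreducible representation of $J$ containing the character $\psi\cdot\psi_\beta$ of $(U\cap H)K$. Choose a vector $v$ and a linear form $\ell$ that transform by this character, with $\ell(v)=1$.

Let $\pi_1$ and $\pi_2$ be induced from $\Lambda$ and $\Lambda\otimes\lambda$. They have Whittaker functions supported on $UJ$, given for $u\in U$ and $x\in J$ by
\[
W_1(ux)=\psi(u)\ell(\Lambda(x)v),\qquad W_2(ux)=\lambda(x)W_1(ux).
\]
By Lemma \ref{Unique}, both restrict to $f^0$ on $M$. If $g\in M'$ and $gQ(\beta)^{-1}\in UJ$, then $g\in UH$. So Proposition \ref{Test} applies with $\kappa=\lambda(Q(\beta))^{-1}$.

If $\pi_1\cong\pi_2$, then $W_1=W_2$. For each $x\in E^\times$, Proposition \ref{Model} shows that $R(x)W_1$ is non-zero at some point of $M\cap H$. This would force $\lambda(x)=1$.
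\end{proof}

\begin{proposition}\label{Exceptions}
There are non-isomorphic supercuspidals of depth $d$, with the same central character, that satisfy \eqref{Equal} for the following supercuspidal $\tau$ of rank at most $n/2$.
\begin{enumerate}
\item For $(q,k)\in\mathcal E$ and $d=\frac53$: all tame characters and all $\tau$ of depth $d$.
\item For $q=2$ and $(n,d)=(9,\frac53)$: all $\tau$ of depth at most $d$.
\item For $q\in\{2,4\}$ and $(n,d)=(7,\frac{11}7)$: all $\tau$ of depth at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), take $P\in F[X^3]$ and $\varepsilon=\frac13$, so that $E^\times\cap H=U_E^2$. The element $\sigma=\varpi^5\beta^3$ generates an unramified extension $E_0/F$ of degree $k$, and $x=\varpi^{-3}\beta^{-2}$ is a uniformizer of $E$. The group $E_0^\times\langle\beta\rangle U_E^2$ meets $U_E^1$ in $U_E^2$. So any character of $k_E\cong U_E^1/U_E^2$, identified by $y\mapsto1+xy$, extends to a character $\lambda$ trivial on this group.

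If $Q$ has class $[A]$ with $A(0)\ne0$ and $\deg A\le k/2$, then
\[
Q(\beta)\in E_0^\times\bigl(1+x\sigma A_1(\sigma)/A(\sigma)\bigr)U_E^2,\qquad\deg A_1<\deg A.
\]
The residues $\sigma A_1(\sigma)/A(\sigma)$ span a $k_F$-subspace of $k_E$ of dimension at most $D(\lfloor k/2\rfloor)<k$. Choose $\lambda\ne1$ trivial on it. For a tame character, take $\delta'$ small; then $Q(\beta)\in\beta U_E^2$. Lemma \ref{Twist} proves (1).

In (2), the subspace has dimension $1$. If $Q$ has class $X^r$ with $r\le4$, then $Q(\beta)\in\beta^r(1+x\mathcal O_F)U_E^2$. These polynomials enlarge the subspace to dimension at most $2<3$, which proves (2).

For (3), take $P=X^7-\varpi^{-11}$ and $\varepsilon=\frac37$, so that $E^\times\cap H=U_E^4$. Again $x=\varpi^{-3}\beta^{-2}$ is a uniformizer. The twists have $d$-class $X^r$ with $r\le3$. The valuations of $\beta^{-1},\beta^{-2},\beta^{-3}$ in $E$ are $4,1,5$ modulo $7$. So $Q(\beta)\in\beta^r(1+bx)U_E^4$ for some $b\in\mathcal O_F$, which matters only modulo $\mathcal P_F$. The group $U_E^1/U_E^4$ has order $q^3$ and contains $q$ squares. It therefore needs $2\log_2q>q-1$ generators, and is not generated by the elements $1+bx$. Since $F^\times\langle\beta\rangle\cap U_E^1\subset U_E^7$, a suitable $\lambda$ exists.
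\end{proof}

\subsection{Twists of depth less than $d^\flat$}

\begin{proposition}\label{Lower}
Let $q\ge3$ and $d^\flat>0$. There are non-isomorphic supercuspidals of $G_n$ of depth $d$, with the same central character, that satisfy \eqref{Equal} for all supercuspidal $\tau$ of rank at most $n/2$ and depth less than $d^\flat$.
\end{proposition}

\begin{proof}
\emph{The case $k\ge2$.} Take an irreducible representation of the Weil group $W_F$ of dimension $N$ and slope $d$. Clifford theory for wild inertia \cite[\S1]{BHm} gives a tame extension $F'/F$ and a representation $\sigma$ of $W_{F'}$ with the following property. The map $\xi\mapsto\Ind_{F'/F}(\sigma\otimes\xi)$ is a bijection from the irreducible tame representations of $W_{F'}$ to the irreducible representations of $W_F$ that share a wild component with the given one. These all have slope $d$, so their dimensions are multiples of $N$. Hence $\Ind_{F'/F}\sigma$ has dimension $N$.

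Let $q'\ge3$ be the order of $k_{F'}$. There are at least $q'$ Frobenius orbits of regular characters of $\mathbb F_{q'^k}^\times$, so two of them have the same restriction to $k_{F'}^\times$. After an unramified twist, they give irreducible tame representations $\xi_1\not\cong\xi_2$ of dimension $k$ with equal determinants. The representations $\Ind_{F'/F}(\sigma\otimes\xi_i)$ then have equal determinants. If $\rho$ has slope less than $d$, then $\sigma\otimes\rho|_{W_{F'}}$ has no vectors fixed by wild inertia. By (F4) and inductivity in dimension zero, the two gamma factors twisted by $\rho$ agree.

\smallskip
\emph{The case $k=1$, $m\ge3$.} Take $P=X^n-\varpi^{-m}$ and $\varepsilon=\frac1n$. Choose $\lambda$ trivial on $F^\times\langle\beta\rangle U_E^2$ but not on $U_E^1$. A twist $\tau$ as in the statement has depth less than both $d$ and $d^\flat$. Choose a positive $\delta'\ge d(\tau)$ that is also less than both.

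Write $Q(\beta)=\beta^r(1+\sum a_l\beta^{-l})$, with $\nu(a_l)\ge-l\delta'$. Each term of the sum has positive valuation in $E$. If a term had valuation $1$, then $lm+n\nu(a_l)=1$, so $d^-=-\nu(a_l)/l\le\delta'$. As $l\le n/2$, this gives $d^\flat=d^-\le\delta'$, which is false. Hence $Q(\beta)\in\beta^rU_E^2$, and Lemma \ref{Twist} applies.

\smallskip
\emph{The case $k=1$, $m=2$.} Write $n=2l+1$. Then $d^\flat=1/l$, so the twists in question have depth zero. By (F4), such a twist of rank $r$ has $c(\tau)=c(\omega_\tau)c(\mathbf 1)^{r-1}$. It is therefore enough to treat tame characters.

Take $\beta^n=\varpi^{-2}$ and $\varepsilon=0$, and put $x=\varpi\beta^l$, so that $\beta x^2=1$. Let $E_i$, for $i\in\mathbb Z/n$, be the diagonal matrix units, so that $xE_i=E_{i+l}x$. Choose $b\in\mathcal O_F^\times$, with $\psi(b^2)=1$ if $p=2$; this is possible as $q>2$. For $g\in K^{0+}$, write $g\equiv1+\sum y_iE_ix$ modulo $\g^d$, and put
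\[
\chi(g)=\psi(by_n),\qquad z=1+bE_lx.
\]
The character $\chi$ is trivial on $M\cap K^{0+}$ and on scalars. The element $z$ differs from $1$ only in position $(l,n)$, so $z\in U$ and $\psi(z)=1$. Expanding the commutator gives
\begin{equation}\label{Comm}
\psi_\beta(zgz^{-1}g^{-1})=\psi(b(y_n-y_{n-1}))=\chi(g)/\chi(\beta g\beta^{-1}).
\end{equation}

The element $z_0=(z\beta^{-1})^n\beta^n$ is congruent to $1+bx$ modulo $\g^d$. Hence it is central in $K^{0+}/\ker\psi_\beta$, and it has order $p$ modulo $K^d$. Moreover, $\psi_\beta(z_0^p)$ equals $1$ for $p$ odd, and $\psi(nb^2)=1$ for $p=2$. So there is an irreducible representation $\Lambda_1$ of $J=F^\times\langle\beta\rangle K^{0+}$ containing $\psi_\beta$ in which $z_0$ fixes a non-zero vector. Let $\pi_1$ be induced from $\Lambda_1$. By Proposition \ref{Model}, $\Lambda_1=\Sigma(\pi_1)\cong\Ss$ is irreducible under $K^{0+}$. Thus $\Lambda_1(z_0)=1$. Together with \eqref{Comm}, this shows that the formulas
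\[
\Lambda_2|_{F^\times}=\Lambda_1|_{F^\times},\qquad
\Lambda_2|_{K^{0+}}=\chi\Lambda_1|_{K^{0+}},\qquad
\Lambda_2(\beta^{-1})=\Lambda_1(z\beta^{-1})
\]
define a representation of $J$ on $\Ss$. Let $\pi_2$ be induced from it. Since $\Lambda_1=\Lambda_2$ on $M\cap K^{0+}$, Schur's lemma gives $\eta_2=\chi\eta_1$. In particular, $\pi_1\not\cong\pi_2$.

For $v\in\Ss$, we have $W_v^2(\beta^{-1})=\psi(z)W_v^1(\beta^{-1})=W_v^1(\beta^{-1})$, and this is non-zero for some $v$. The function $h\mapsto W_v^i(\diag(I_{n-1},h)\beta^{-1})$ on $F^\times$ is supported on $1+\mathcal P_F$ by Lemma \ref{Support}. It is constant there because $d<1$. So it is independent of $i$, and the second equation in \eqref{FE} gives $c(\tau)=1$ for all tame characters $\tau$.
\end{proof}

\section{Alternate generic representations and proofs of the theorems}\label{Proofs}

\subsection{Conductors and poles}

The first step below is the argument with poles of \cite[\S2.4]{JNS}.

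\begin{lemma}\label{Cuspidal}
Let $\pi$, $\pi'$ and the twists be as in Theorem \ref{Main}, with no assumption on central characters. Then $\pi'$ is supercuspidal of depth $d$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the members of the supercuspidal support of $\pi'$, with ranks $n_i$ and depths $d_i$. Suppose that some $\rho_i$ has depth $d$ and rank at most $n/2$, and take $\tau=\rho_i^\vee$. Each $\rho_l\cong\rho_i|\det|^{z}$ contributes to $\gamma(s,\pi'\times\tau,\psi)$ zeros with real part $-\operatorname{Re}z$ and poles with real part $1-\operatorname{Re}z$. The leftmost zeros are not cancelled, whereas $\gamma(s,\pi\times\tau,\psi)$ is a monomial. So every $\rho_i$ of depth $d$ has rank greater than $n/2$, and there is at most one of them.

We may assume that none has depth $d$ and rank $n$. If one has depth $d$, then $k\ge3$. As $(q,k)\ne(2,3)$, there are then at least two prime classes $[\phi]$ of degree at most $n/2$. In all cases, we can choose a supercuspidal $\tau$ of depth $d$ and rank at most $n/2$ whose class is prime to that of any $\rho_i$ of depth $d$. Applying (F3) to $\tau$ and to the trivial character gives
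\[
\sum n_i\max(d_i,d)\le nd,\qquad\sum n_id_i=nd.
\]
Thus every $d_i$ equals $d$, and there is only one $\rho_i$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

By Lemma \ref{Cuspidal}, we may apply Section \ref{Distinguish} to $\pi$ and $\pi'$ with $\delta=d$. Put $j=\lfloor k/2\rfloor$. By Lemma \ref{Class} and (F2), every class $[A]$ with $A(0)\ne0$ and $\deg A\le j$ is good. By \eqref{LCM}, their least common multiple has degree $ND(j)\ge n$. So $\eta_1=\eta_2$ by Proposition \ref{Wild}.

Write $\Phi=[\phi^a]$. The group $\Gamma$ is generated by $X$, $\varpi$ and $\Gamma_0=(k_F[Y]/\phi^a)^\times$. The trivial twist gives $\theta(X)=1$. Put $\zeta=\theta(\varpi)^m=\theta(Y)$, which is a root of unity. By Proposition \ref{Tame} and Lemma \ref{Class}(4),
\begin{equation}\label{Zeta}
\theta(A)=\zeta^{\deg A}
\end{equation}
for every monic irreducible $A\ne\phi$ of degree at most $j$.

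If the central characters agree, then $\theta$ is trivial on $\varpi$ and $k_F^\times$. Lemma \ref{Generate}(1) now gives $\theta=1$. If instead $q\ge7$, then $q^j-j>2jq^{j/2}\ge(k-1)q^{j/2}$. So Lemma \ref{Generate}(2) gives $\theta|_{\Gamma_0}=1$, and hence $\theta(\varpi)^m=1$. Thus $\theta=1$ if $m=1$ or if the central characters agree at $\varpi$.

The twists not covered by Proposition \ref{Tame}(1) or (2) have depth exactly $d$. Therefore $\pi\cong\pi'$. The final assertion of the theorem is Proposition \ref{Exceptions}(1).\qed

\subsection{Proof of Theorem \ref{Minimax}}

By (F3), $\pi'$ has depth $d$. Take $\delta=d$. The prime classes $[\phi']$ with $\deg\phi'\mid j$ are good, and their product has degree $N(q^j-1)$. This is at least $n$ unless $q=k=2$, so $\eta_1=\eta_2$ outside that case.

Suppose $q=k=2$ and $m=1$. All tame characters are unramified, so the class $X$ is also good. If $\eta_1\ne\eta_2$, then $t=d$, so $\bar\Delta=\varpi^{-2}A(Y)$ with $\deg A\le1$. This cannot be divisible by both $X$ and $[Y+1]$. Hence $\eta_1=\eta_2$ here too.

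Now $\Phi=[\phi]$ with $\deg\phi=k>j$, and \eqref{Zeta} holds for all monic irreducible $A$ of degree dividing $j$. Since $q^j>(k-1)q^{j/2}$, Lemma \ref{Generate}(2) gives $\theta|_{\Gamma_0}=1$, and then $\theta=1$ as before. Every class of degree less than $n$ is prime to $\Phi$, so Proposition \ref{Tame} gives $\pi\cong\pi'$.\qed

\subsection{Proof of Theorem \ref{Optimal}}

Proposition \ref{Lower} shows that (1) implies (2). For $k=1$, the converse is Proposition \ref{KOne}.

Let $k\ge2$ and $(q,k)\ne(2,3)$, and suppose that \eqref{Equal} holds for the twists of rank at most $n/2$ and depth at most $d$. Then all $d$-classes of degree at most $n/2$ are good. By \eqref{LCM}, their least common multiple has degree
\[
\lfloor n/2\rfloor+ND(\lfloor k/2\rfloor)\ge\lfloor n/2\rfloor+n/2>n-1.
\]
So $\eta_1=\eta_2$. As in the proof of Theorem \ref{Main}, Lemma \ref{Generate}(1) gives $\theta=1$, and Proposition \ref{Tame} shows that the two representations are isomorphic.\qed

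\end{document}
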